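# Quasi-stationary distributions with a continuum of closed classes: independent random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite system of independent random walks on $\mathbb Z^d$, $d\ge3$, killed when an increasing local pattern appears. The density $\rho$ is conserved, so the state space has a continuum of closed classes, each with its own decay rate $\lambda(\rho)$.

First, for centred walks in dimensions three and four, we determine the correction to the exponential decay of the survival probability. It is a stretched exponential in dimension three and a power in dimension four. For every pattern, its coefficient is a universal multiple of $\rho\lambda'(\rho)^2$.

Second, we prove that the Yaglom limit exists, at almost every density in these two cases and at every density in all others. It is the only quasi-stationary distribution that is asymptotically Poisson of density $\rho$, and it attracts all initial laws of this kind.

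As an application, we show that no density is exceptional when killing is caused by the overflow of a site.

## 1. Introduction

Let $(\eta_t)_{t\ge0}$ be a system of independent random walks on $\mathbb Z^d$, $d\ge3$, each jumping at rate $1$ with steps of law $p$. Here $\eta_t(x)$ counts the particles at $x$, and $\mathbb P_\mu$ is the law of the system when $\eta_0$ has law $\mu$. The product Poisson measures $\nu_\rho$, $\rho>0$, are invariant. We fix an increasing local event $\mathcal A$, called the *pattern*, for instance $\{\sum_{x\in\Lambda}\eta(x)>L\}$. The system is killed at time $\tau=\inf\{t:\eta_t\in\mathcal A\}$, and we set
$$Z_t(\rho)=\mathbb P_{\nu_\rho}(\tau>t),\qquad \lambda(\rho)=-\lim_{t\to\infty}t^{-1}\log Z_t(\rho).$$
A probability measure $\mu$ is a *quasi-stationary distribution* (QSD) if $\mathbb P_\mu(\eta_t\in\cdot\mid\tau>t)=\mu$ for all $t$. The limit of these conditional laws for $\mu=\nu_\rho$, when it exists, is the *Yaglom limit*. Our aim is to find the subexponential behaviour of $Z_t(\rho)$ and to prove that the Yaglom limit exists.

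For reducible processes, both questions are understood when finitely many classes dominate. Van Doorn and Pollett [10] treated finite state spaces. Champagnat and Villemonais [9], whose work is our starting point, treated general state spaces. They obtained convergence of the conditional laws and survival probabilities of order $\theta^nn^j$. The *polynomial convergence parameter* $j$ is a nonnegative integer, read from the order between the dominant classes. Villemonais [14] has since obtained expansions of this type for quasi-compact kernels. These results do not cover conservative systems in infinite volume, where the configurations of each given density form a closed set.

QSDs for such systems were constructed by Asselah and Dai Pra [2] and by Asselah and Castell [1], who state the two questions above. Special patterns for the exclusion process in dimension $d\ge5$ are treated in [3, 4]. For independent walks, Asselah and Ferrari [5] proved that the Yaglom limit exists in two situations: for walks with a drift at small density, and for symmetric walks in dimension $d\ge5$. In both, the limit has a density in $L^2(\nu_\rho)$. To our knowledge, for centred walks in dimensions three and four the answers were known only for the explicitly solvable pattern "$\Lambda$ is occupied".

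In these two dimensions we prove, for every pattern and all but countably many $\rho$, that
$$\log Z_t(\rho)=-\lambda(\rho)t-(1+o(1))\,\rho\lambda'(\rho)^2\,b(t),\qquad b(t):=\int_0^\infty (s\wedge t)\,p_s\,ds, \tag{1.1}$$
where $p_s$ is the return probability of one walk (Theorem 4.1). The correction within one class is thus dictated by the variation of the decay rate across neighbouring classes, although the process cannot reach them. For almost every $\rho$, with $\Sigma$ the covariance matrix of $p$, we obtain
$$
\begin{aligned}
d=3:&\quad Z_t(\rho)=e^{-\lambda(\rho)t-\kappa\sqrt t+O(t^{1/4})},&&\kappa=\frac{4\rho\lambda'(\rho)^2}{\sqrt{(2\pi)^3\det\Sigma}}>0,\\
d=4:&\quad Z_t(\rho)\asymp t^{\,j}e^{-\lambda(\rho)t},&&j=-\frac{\rho\lambda'(\rho)^2}{4\pi^2\sqrt{\det\Sigma}}<0.
\end{aligned}\tag{1.2}
$$
For the pattern "$\Lambda$ is occupied", $\lambda'(\rho)$ is the capacity of $\Lambda$, and (1.1) is the lattice form of Spitzer's expansion of the mean volume of the Wiener sausage [13].

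We then prove that the Yaglom limit exists (Theorem 5.1). In dimensions three and four, for centred walks, this holds for almost every $\rho$, and the limit is singular with respect to $\nu_\rho$. In the other cases it holds for all $\rho$, which removes the small density assumption from the existence statement of [5]. We do not know whether the exceptional null set can be removed for general patterns, and we do not treat interacting particles.

As in [5], we view the system as a Poisson process of trajectories. In dimension three, of the order of $\sqrt t$ trajectories connect an interval of length $t$ to its complement. The bound on the interaction across a point that underlies classical uniqueness proofs in one dimension [8] is therefore lost. We compute this divergent interaction to leading order, using a law of large numbers for a random capacity. Subtracting it improves the law of large numbers enough to compare the conditional laws with an explicit Poisson measure.

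Section 2 sets up the representation and studies $\lambda$. Section 3 estimates the cost of cutting trajectories. Sections 4 and 5 contain the two main theorems. In Section 6 we show that for overflow patterns, such as $\{\eta(0)>L\}$, they hold at every density.

**Notation.** We write $P_t(x,y)$ for the transition function of one walk, $p_t=P_t(0,0)$ and $B_R=\{x:|x|\le R\}$. The scalar product of $\ell^2(\mathbb Z^d)$ is $\langle\cdot,\cdot\rangle$, and $\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$ for $k\in[-\pi,\pi]^d$. For a measure, $\|\cdot\|$ is the total variation norm, and for a random variable, $\|\cdot\|_2$ is the $L^2$ norm. Intervals are closed on the left and open on the right. The constants $c$, $C$ and those implicit in $\lesssim$ and $O(\cdot)$ depend only on $p,\Lambda,\mathcal A,\rho$.

## 2. Exponential convergence parameter

The following assumption is in force throughout.

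**Assumption (A).** We have $d\ge3$, and the support of $p$ is finite and generates the group $\mathbb Z^d$. The pattern $\mathcal A$ is increasing and nonempty, does not contain the empty configuration, and depends only on the sites of a finite set $\Lambda\ni0$.

We speak of the *slow case* when $p$ is centred and $d\in\{3,4\}$, and of the *fast case* otherwise.

We use some standard facts on random walks (see [12]). The function $\varphi(k)=1-\sum_zp(z)e^{ik\cdot z}$ satisfies $\operatorname{Re}\varphi(k)\ge c|k|^2$, and $\sup_{x,y}P_t(x,y)\lesssim(1+t)^{-d/2}$. If $p$ has a drift, $P_t(x,y)$ decays exponentially for fixed $x,y$. In the slow case, $|\varphi(k)|\lesssim|k|^2$ and
$$p_t=(2\pi t)^{-d/2}(\det\Sigma)^{-1/2}\big(1+O(t^{-1/2})\big).\tag{2.1}$$

### 2.1 Trajectories and traces

Let $Q$ be the stationary measure on two-sided trajectories $X$ of the walk under which each $X_s$ is distributed according to the counting measure. A Poisson process of intensity $\rho Q$ realizes the system with initial law $\nu_\rho$.

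A trajectory is *active* in a set of times if it visits $\Lambda$ at one of these times. Let $n_1\le\dots\le n_j$ be integers. The strong Markov property at the successive visits gives
$$Q\big(\text{active in each }[n_i,n_i+1)\big)\le C^j\prod_{i<j}(1+n_{i+1}-n_i)^{-3/2}.\tag{2.2}$$
By summation, for an interval $I$ of length $\ell$,
$$
\begin{gathered}
Q(\text{active in }I)\lesssim1+\ell,\qquad Q(\text{active in }I\text{ and outside }I)\lesssim\sqrt{1+\ell},\\
Q(\text{active before, in and after }I)\lesssim1.
\end{gathered}\tag{2.3}
$$
In the fast case, $3/2$ can be replaced by $5/2$ in (2.2), and the second quantity in (2.3) is $O(1)$.

A *trace* is a piecewise constant path with values in $\Lambda\cup\{\dagger\}$, where $\dagger$ means "absent". The trace of a trajectory on a set of times $U$ records its position at the times of $U$ when it is in $\Lambda$, and equals $\dagger$ otherwise. Traces identically equal to $\dagger$ are discarded.

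We will need to allow boundary conditions in the far future. A *frame* is a triple $(N,T,\xi)$, where $0<N\le T<\infty$ and $\xi$ is a finite family of traces on $[N,T)$ that alone never produces $\mathcal A$. The frame is *free* if $N=T$ and $\xi=\emptyset$. For $U\subset[0,T)$, let $Q_U$ be the image, under the trace on $U$, of the restriction of $Q$ to the trajectories active in $[0,N)$. It does not depend on the frame if $U\subset[0,N)$.

A finite family $\omega$ of traces is *admissible* if $\omega+\xi$ avoids $\mathcal A$ at all times. For a finite measure $m$ on traces, let $Z(m)$ be the probability that a Poisson process of intensity $m$ is admissible. Let $P^m$ and $E^m$ denote the law and expectation conditionally on this event. In particular $Z(rQ_I)=Z_{|I|}(r)$ for every interval $I\subset[0,N)$.

Given an admissible $\omega$, a trace $\gamma$ is *blocked* if $\omega+\gamma$ is not admissible, and we then write $c_\omega(\gamma)=1$; otherwise $c_\omega(\gamma)=0$. A trajectory is *blocked on $U$* if its trace on $U$ is blocked. Being blocked on a union means being blocked on one of its parts. The *capacity* of an interval $I\subset[0,N)$ is the random variable
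$$\mathcal C(I)=Q(\text{blocked on }I)\lesssim 1+|I|.$$
It depends only on the restriction of $\omega$ to $I$.

We use the Mecke formula and the Harris inequality for Poisson processes [11]. We also use Wu's inequality [15]. If $F$ is a probability density with respect to the Poisson law of intensity $m$, and $F(\omega)=0$ implies $F(\omega+\gamma)=0$, then
$$E[F\log F]\le\int E\Big[F(\omega)\,\Phi\Big(\frac{F(\omega+\gamma)}{F(\omega)}\Big)\Big]m(d\gamma),\tag{2.4}$$
where $\Phi(u)=u\log u-u+1\le(u-1)^2$.

Let $m_u=(1-u)m_0+um_1$. Differentiating the series that defines $Z(m_u)$ gives
$$\frac d{du}\log Z(m_u)=-E^{m_u}\big[(m_1-m_0)(c_\omega)\big],\quad\text{hence}\quad\Big|\log\frac{Z(m_1)}{Z(m_0)}\Big|\le\|m_1-m_0\|.\tag{2.5}$$

**Lemma 2.1.** *There is $\delta_0\in(0,\rho/4)$ such that the following holds for $\delta\le\delta_0$, for every finite measure $m$ and every interval $I\subset[0,N)$ of length $\ell$. First,*
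$$E^me^{-\delta\mathcal C(I)}\le e^{C\delta^2(1+\ell)}\,Z(m+\delta Q_I)/Z(m).$$
*Second, if $\nu\le m$ is carried by traces active in $I$ and has image $\delta Q_I$ under restriction to $I$, then*
$$E^me^{\delta\mathcal C(I)}\le e^{C\delta^2(1+\ell)}\,Z(m-\nu)/Z(m).$$

*Proof.* Say that two traces *meet* if they are in $\Lambda$ at a common time. Let $a(\gamma)$ be the $\delta Q_I$-measure of the traces that meet $\gamma$. If $\gamma$ is active in $n(\gamma)$ of the intervals $[i,i+1)$, then $a(\gamma)\lesssim\delta n(\gamma)$. By (2.2), $\int\binom nj\,dQ_I\le C^j(1+\ell)$ for $j\ge1$. Expanding $(1+x)^n$ with $x=e^{C\delta}-1$, we get for small $\delta$
$$\Theta:=\delta\int(e^a-1)\,dQ_I\lesssim\delta^2(1+\ell).$$

Add to an admissible $\omega$ an independent Poisson process $\omega'$ of intensity $\delta Q_I$. The sum is admissible if no trace of $\omega'$ is blocked and no two of them meet. The first event has probability $e^{-\delta\mathcal C(I)}$. Given it, the second has probability at least $e^{-\delta Q_I(a)}\ge e^{-\Theta}$. This follows from (2.5) for the pattern "two particles in $\Lambda$", where the blocked mass is at most $\sum_\gamma a(\gamma)$, whose mean is at most $\delta Q_I(a)$. This proves the first inequality.

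For the second, write the Poisson process of intensity $m$ as $\omega+\omega'$, with intensities $m-\nu$ and $\nu$. Restricting the traces of $\omega'$ to $I$ preserves admissibility and does not change $\mathcal C(I)$, so we may take $\omega'$ of intensity $\delta Q_I$. If $\omega+\omega'$ is admissible, then so is $\omega$, no trace of $\omega'$ is blocked by $\omega$, and
$$\delta\mathcal C_{\omega+\omega'}(I)\le\delta\mathcal C_\omega(I)+\sum_{\gamma\in\omega'}a(\gamma).$$
We conclude by observing that, given $\omega$,
$$E\prod_{\gamma\in\omega'}(1-c_\omega(\gamma))e^{a(\gamma)}=\exp\Big(\delta\int\big((1-c_\omega)e^a-1\big)dQ_I\Big)\le e^{-\delta\mathcal C_\omega(I)+\Theta}.\qquad\square$$

### 2.2 The decay rate as a function of the density

Fix an interval $I\subset[0,N)$ and put $I^c=[0,T)\setminus I$. For $0\le\alpha\le r\wedge r'$, define
$$m(\alpha,r,r')=\alpha Q_{[0,T)}+(r-\alpha)Q_I+(r'-\alpha)Q_{I^c}.$$
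The density is $r$ during $I$ and $r'$ during $I^c$. Only a density $\alpha$ of trajectories is left uncut at the endpoints of $I$. For $\alpha=0$ the two parts are independent, so (2.5) gives
$$\log Z(m(\alpha,r,r'))=\log Z_{|I|}(r)+\log Z(r'Q_{I^c})+\int_0^\alpha E^{m(a,r,r')}[\Gamma]\,da,\tag{2.6}$$
where $\Gamma=Q(\text{blocked on }I\text{ and on }I^c)$.

We call $\rho$ *regular* if $\lambda$ is differentiable at $\rho$ and $\lambda(\rho+u)=\lambda(\rho)+\lambda'(\rho)u+O(u^2)$ as $u\to0$.

**Proposition 2.2.**

(i) *The limit $\lambda(\rho)$ exists and, locally uniformly in $\rho$,*
$$-C\sqrt{1+t}\le\log Z_t(\rho)+\lambda(\rho)t\le0.$$
*In the fast case the lower bound can be replaced by $-C$.*

(ii) *For some constant $c_\Lambda$, the function $u\mapsto\lambda(e^u)-c_\Lambda e^u$ is concave. Hence $\lambda$ is differentiable outside a countable set, and almost every $\rho$ is regular.*

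(iii) *We have $\lambda'(\rho)\ge\lambda(\rho)/\rho>0$ wherever the derivative exists.*

*Proof.* (i) Since $\Gamma\ge0$, (2.6) in a free frame shows that $\log Z_t$ is superadditive. Thus $\lambda$ exists. With $\Delta_t=\log Z_{2t}-2\log Z_t$, we have
$$\log Z_t+\lambda t=-\sum_{i\ge0}2^{-i-1}\Delta_{2^it}.\tag{2.7}$$
By (2.6) and (2.3), $0\le\Delta_t\lesssim\sqrt{1+t}$, and $\Delta_t\lesssim1$ in the fast case.

(ii) The function $e^{\rho\|Q_{[0,t)}\|}Z_t(\rho)$ is a power series with nonnegative coefficients, so its logarithm is convex in $\log\rho$. By subadditivity, $\|Q_{[0,t)}\|/t$ has a limit $c_\Lambda$. This gives the concavity. A concave function has a second order expansion almost everywhere.

(iii) The trajectories whose first visit to $\Lambda$ occurs in $[n,n+1)$ form independent Poisson processes as $n$ varies. By transience, each of them alone produces $\mathcal A$ at time $n+\frac12$ with the same positive probability. Hence $\lambda>0$. Next, apply (2.4) to the normalized indicator of admissibility. With (2.5), this gives $-\log Z_t\le-\rho\,\partial_\rho\log Z_t$. Thus $-\rho^{-1}\log Z_t(\rho)$ is nondecreasing, and so is $\lambda(\rho)/\rho$. $\square$

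## 3. The cost of cutting trajectories

In this section we are in the slow case, $\lambda$ is differentiable at $\rho$, and $q=\lambda'(\rho)$. We consider $m=m(\alpha,r,r')$ in an arbitrary frame, with
$$\varepsilon:=|r-\rho|\vee|r'-\rho|\le\delta_0.$$
For $0<\delta\le\delta_0$, set
$$\sigma(\delta)=\delta+\delta^{-1}\sup_{|u|\le2\delta}|\lambda(\rho+u)-\lambda(\rho)-qu|.$$
Then $\sigma(\delta)\to0$ as $\delta\to0$, and $\sigma(\delta)\lesssim\delta$ if $\rho$ is regular.

**Lemma 3.1.** *Let $J\subset[0,N)$ be an interval of length $\ell$ contained in $I$ or in $I^c$. For $\varepsilon\le\delta\le\delta_0$, under $P^m$,*
$$\|\mathcal C(J)-q\ell\|_2\lesssim\delta^{-1}\sqrt{1+\ell}+\sigma(\delta)\ell.$$

*Proof.* Say $J\subset I$; the other case is the same with $r'$ in place of $r$. Let $m^{\rm out}$ be the restriction of $m$ to the traces inactive in $J$. For $F\ge0$ depending on the restriction of $\omega$ to $J$, independence gives
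$$Z(m)E^mF\le Z(m^{\rm out})Z(rQ_J)\,E^{rQ_J}F=Z(m^{\rm out}+rQ_J)\,E^{rQ_J}F.$$
By (2.3), $\|m-m^{\rm out}-rQ_J\|\lesssim\sqrt{1+\ell}$. Hence (2.5) yields $E^mF\le e^{C\sqrt{1+\ell}}E^{rQ_J}F$. Lemma 2.1 and Proposition 2.2(i) then give
$$E^me^{\pm\delta(\mathcal C(J)-q\ell)}\le e^{C\sqrt{1+\ell}+C\delta^2\ell\mp\delta q\ell}\,\frac{Z_\ell(r\mp\delta)}{Z_\ell(r)}\le e^{C\sqrt{1+\ell}+C\delta\sigma(\delta)\ell}.$$
Finally, $Ee^{\delta|Y|}\le2e^M$ with $M\ge1$ implies $\|Y\|_2\lesssim M/\delta$. $\square$

For $J=[s,s+t)$, define
$$w_J(x)=Q(\text{blocked on }J\mid X_s=x),\qquad w^*_J(x)=Q(\text{blocked on }J\mid X_{s+t}=x).$$
We compare these random functions with $qg_t$ and $qg_t^*$, where
$$g_t(x)=\int_0^tP_u(x,0)\,du,\qquad g^*_t(x)=\int_0^tP_u(0,x)\,du.$$
Put $K_t(k)=1+\min(t,|k|^{-2})$. Let $h_v(x)$ be the probability that the walk from $x$ visits $\Lambda$ before time $v$. For fixed $v$, it decays exponentially in $x$.

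**Lemma 3.2.** *We have $|\hat w_J|+|\hat g_t|\lesssim K_t$. Suppose that, under some law of $\omega$, there are $\beta\in[\frac12,1]$, $a\ge1$ and $a'\ge0$ such that, for all integers $n\ge1$ and $u=n\wedge t$,*
$$\|\mathcal C([s,s+u))-qu\|_2\le a(1+u)^\beta+a'u.$$
*Then, for all $k$,*
$$\|\hat w_J(k)-q\hat g_t(k)\|_2\lesssim aK_t(k)^\beta+a'K_t(k).$$
*The same holds for $w_J^*$ and $g_t^*$, with the intervals $[s+t-u,s+t)$.*

*Proof.* For $0\le n<t$, let $f_n(x)$ be the probability, given $X_{s+n}=x$, of being blocked on $J\cap[s+n,s+n+1)$ and not later in $J$. Let $\tilde f_n=g_{1\wedge(t-n)}$. Both functions lie between $0$ and $h_1$, and
$$w_J=\sum_{n<t}P_nf_n,\qquad g_t=\sum_{n<t}P_n\tilde f_n.$$
Let $z=e^{-\varphi(k)}$, so that $|z|\le e^{-c|k|^2}$ and $|1-z|\lesssim|k|^2$. The first claim follows from $\sum_{n<t}|z|^n\lesssim K_t$.

Put $d_n=\sum_x(f_n-q\tilde f_n)(x)$ for $n<t$, and $d_n=0$ otherwise. Since $\sum_x|x|h_1(x)<\infty$,
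$$\hat w_J(k)-q\hat g_t(k)=\sum_{n\ge0}z^nd_n+O(|k|K_t).$$
The error is $O(K_t^{1/2})$, because $|k|^2K_t\lesssim1$.

With $u=n\wedge t$, the sum $\sum_{i<n}\sum_xf_i(x)$ is the $Q$-measure of the trajectories blocked on $[s,s+u)$ and not later in $J$. By (2.3),
$$D_n:=\sum_{i<n}d_i=\mathcal C([s,s+u))-qu+O(\sqrt{1+u}).$$
Summation by parts gives $\sum_nz^nd_n=(1-z)\sum_nz^nD_{n+1}$. It remains to use Minkowski's inequality and
$$|k|^2\sum_{n\ge0}e^{-cn|k|^2}\big(1+(n+1)\wedge t\big)^\beta\lesssim K_t^\beta.$$
The statement for $w_J^*$ follows by time reversal. $\square$

Let $J^*$ and $J$ be adjacent intervals of lengths $s$ and $t$, with $J^*$ on the left. By the Markov property, the $Q$-measure of the trajectories blocked on both is $\langle w^*_{J^*},w_J\rangle$. Its deterministic counterpart involves
$$B(s,t):=\langle g^*_s,g_t\rangle=\int_0^s\!\!\int_0^tp_{u+v}\,du\,dv,$$
which satisfies
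$$B(s,t)\le b(s\wedge t),\qquad B(t,t)=2b(t)-b(2t).\tag{3.1}$$
Set $e_3(\ell)=\ell^{1/4}$ and $e_4(\ell)=1$.

**Proposition 3.3.** *Assume that $J^*,J\subset[0,N)$, and that each is contained in $I$ or in $I^c$. Let $\mathcal E=E^m\langle w^*_{J^*},w_J\rangle-q^2B(s,t)$.*

(i) *If $\varepsilon=0$ and $s=t\to\infty$, then $\mathcal E=o(b(t))$, uniformly in $\alpha$.*

(ii) *If $\rho$ is regular, then $|\mathcal E|\lesssim e_d(\ell)+\varepsilon\sqrt\ell$, where $\ell=1+s\wedge t$.*

*Proof.* By Lemmas 3.1 and 3.2, for every $k$ and every $\delta\in[\varepsilon,\delta_0]$,
$$\|\hat w_J(k)-q\hat g_t(k)\|_2\lesssim\delta^{-1}K_t(k)^{1/2}+\sigma(\delta)K_t(k),\tag{3.2}$$
and similarly for $w^*_{J^*}$. We apply Parseval's identity to
$$\mathcal E=E^m\langle w^*_{J^*}-qg^*_s,w_J\rangle+qE^m\langle g^*_s,w_J-qg_t\rangle.$$

In case (i), this gives
$$|\mathcal E|\lesssim\delta^{-1}\int K_t^{3/2}\,dk+\sigma(\delta)\int K_t^2\,dk.$$
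The second integral is $O(b(t))$. The first is $O(\log t)$ if $d=3$ and $O(1)$ if $d=4$, hence $o(b(t))$. Let $t\to\infty$ and then $\delta\to0$.

In case (ii), take $\delta=\varepsilon\vee\delta_0K_t(k)^{-1/4}$ in (3.2). The right side becomes $O(K_t^{3/4}+\varepsilon K_t)$, and therefore
$$|\mathcal E|\lesssim\int\big(K_s^{3/4}K_t+K_sK_t^{3/4}\big)dk+\varepsilon\int K_sK_t\,dk.$$
Bound the larger of $K_s,K_t$ by $C|k|^{-2}$ and split the integrals at $|k|=\ell^{-1/2}$. They are $O(e_d(\ell))$ and $O(\sqrt\ell)$ respectively. $\square$

## 4. Subexponential correction to the survival probability

**Theorem 4.1.** *Consider the slow case.*

(i) *If $\lambda$ is differentiable at $\rho$, then (1.1) holds as $t\to\infty$.*

(ii) *If $\rho$ is regular and $q=\lambda'(\rho)$, then for $t\ge1$ and $|r-\rho|\le\delta_0$,*
$$\log Z_t(r)=-\lambda(r)t-rq^2b(t)+O\big(e_d(t)+|r-\rho|\sqrt t\big).\tag{4.1}$$
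*In particular, (1.2) holds for almost every $\rho$.*

*Remark 1.* In the fast case $b$ is bounded, and $Z_t(\rho)\asymp e^{-\lambda(\rho)t}$ for all $\rho$ by Proposition 2.2. For walks with a drift, this was proved in [1]. In the slow case the correction does not vanish, since $q>0$. △

*Proof of Theorem 4.1.* Take the free frame with $T=2t$, and $I=[0,t)$. By (2.6),
$$\Delta_t(r)=\int_0^rE^{m(\alpha,r,r)}\langle w^*_{[0,t)},w_{[t,2t)}\rangle\,d\alpha.$$
By Proposition 3.3 and (3.1), this equals $rq^2(2b(t)-b(2t))$ up to an error. The error is $o(b(t))$ in case (i), where $r=\rho$. It is $O(e_d(t)+|r-\rho|\sqrt t)$ in case (ii).

Insert this in (2.7). The main terms telescope to $-rq^2b(t)$. The errors sum to a quantity of the same order, since $b(2^it)\lesssim2^{i/2}b(t)$ for $t\ge1$.

Finally, (2.1) gives $b(t)=4((2\pi)^3\det\Sigma)^{-1/2}\sqrt t+O(\log t)$ if $d=3$, and $b(t)=(4\pi^2)^{-1}(\det\Sigma)^{-1/2}\log t+O(1)$ if $d=4$. This proves (1.2). $\square$

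## 5. Quasi-limiting distributions

A QSD cannot attract initial laws of all densities, so we single out those of density $\rho$. Let $\mathcal P_\rho$ be the set of probability measures $\mu$ for which there is a bounded function $r\ge0$ such that
$$\int\eta(x)F(\eta-\delta_x)\,d\mu=\int r(x,\eta)F(\eta)\,d\mu\quad\text{for all }x\text{ and }F\ge0,$$
and $\sup_\eta|r(x,\eta)-\rho|\to0$ as $|x|\to\infty$. The function $r$ is the Papangelou intensity of $\mu$. The set $\mathcal P_\rho$ contains $\nu_\rho$, and every Poisson measure whose intensity tends to $\rho$ at infinity.

**Theorem 5.1.** *Let $\rho>0$ be arbitrary in the fast case, and regular in the slow case. Then $\mathcal P_\rho$ contains exactly one QSD $\mu_\rho$. It satisfies $\mathbb P_{\mu_\rho}(\tau>t)=e^{-\lambda(\rho)t}$, and for every $\mu\in\mathcal P_\rho$,*
$$\mathbb P_\mu(\eta_t\in\cdot\mid\tau>t)\xrightarrow[t\to\infty]{}\mu_\rho\quad\text{weakly}.$$
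*In the slow case, $\mu_\rho$ is singular with respect to $\nu_\rho$. Moreover, the relative entropy of its restriction to $B_R^c$, with respect to the Poisson measure of intensity $\rho(1-\lambda'(\rho)g_\infty^*(x))$, tends to $0$ as $R\to\infty$.*

*Remark 2.* For regular $\rho$, Lemma 3.1 bounds the fluctuations of the capacity by $\ell^{3/4}$. Through Lemma 3.2, this gives an error $|k|^{-3/2}$, which just fails to be square integrable in dimension three. The next proposition crosses this threshold. △

**Proposition 5.2.** *Consider the slow case with $\rho$ regular. Let $I=[a,a+\ell)$ with $a\ge0$ and $\ell\ge1$, in any frame with $N\ge a+\ell+\ell^2$. Then, under $P^m$ with $m=\rho Q_{[0,T)}$,*
$$\|\mathcal C(I)-q\ell\|_2\lesssim\ell^{5/8}.$$

*Proof.* By (2.2), the trajectories active in $I$ and after time $N$ have $Q$-measure $O(1)$. Together with the last bound of (2.3), this gives
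$$\Gamma=\langle w^*_{[0,a)},w_I\rangle+\langle w^*_I,w_{[a+\ell,N)}\rangle+O(1).$$
Put $G=B(a,\ell)+B(\ell,N-a-\ell)$, so that $G\lesssim\sqrt\ell$. Let $\delta\le\delta_0$ and $|r-\rho|\le\delta$. By (2.6), (4.1) and Proposition 3.3(ii),
$$\log Z(m(\alpha,r,\rho))=\log Z(\rho Q_{I^c})-\lambda(r)\ell-rq^2b(\ell)+\alpha q^2G+O(\ell^{1/4}+\delta\sqrt\ell).$$
Now $m=m(\rho,\rho,\rho)$. If also $|\alpha-\rho|\le\delta$, the terms of order $\sqrt\ell$ cancel in the ratio:
$$\log\frac{Z(m(\alpha,r,\rho))}{Z(m)}=-q(r-\rho)\ell+O(\delta^2\ell+\delta\sqrt\ell+\ell^{1/4}).\tag{5.1}$$

We apply Lemma 2.1. For its first part, $m+\delta Q_I=m(\rho,\rho+\delta,\rho)$. For its second part, let $\nu$ be the restriction of $\delta Q_{[0,T)}$ to the traces active in $I$. By (2.3),
$$\|m-\nu-m(\rho-\delta,\rho-\delta,\rho)\|\lesssim\delta\sqrt\ell.$$
Using (2.5) and (5.1), we obtain
$$E^me^{\pm\delta(\mathcal C(I)-q\ell)}\le\exp\big(C(\delta^2\ell+\delta\sqrt\ell+\ell^{1/4})\big).$$
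The choice $\delta=\delta_0\ell^{-3/8}$ gives the result. $\square$

*Proof of Theorem 5.1.* Fix a local function $f$ with values in $[0,1]$, and enlarge $\Lambda$ so that $f$ depends only on the sites of $\Lambda$. Fix $\mu\in\mathcal P_\rho$, with Papangelou intensity $r$ bounded by $\bar r$.

In Steps 1–4 we read time backwards: the system starts with law $\mu$ at time $T$ and is observed at time $0$. The objects $Q,P_t,g_t,h_t$ then refer to the reversed walk, which satisfies Assumption (A) with the same $Z_t$ and $p_t$. Let $\mathbf P_T$ be the law of the family $\omega$ of trajectories on $[0,T]$, conditioned on survival. We show that $\mathbf E_Tf(\eta_0)$ has a limit that does not depend on $\mu$.

**Step 1. Reduction to frames.** Given their starting points, the trajectories are independent, and survival is a decreasing event. Therefore, for $F\ge0$,
$$\mathbf E_T\sum_{X\in\omega}F(X,\omega-X)=\int\mathbf E_T\big[F(X,\omega)\,r(X_T,\eta_T)\,(1-c_\omega(X))\big]Q(dX).\tag{5.2}$$
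Fix $N$, and let $W$ be the set of trajectories active in $[0,N)$. Condition on the trajectories outside $W$, and call $\xi$ the family of their traces. Iterating (5.2) shows that the conditional law of $\omega\cap W$ is proportional to
$$\sum_{n\ge0}\frac1{n!}\,\mathbf 1_{\rm admissible}\prod_{i=1}^nr(X^i_T,\cdot)\,Q|_W(dX^i),$$
where the second argument of $r$ depends on $i$ and on the configuration. As $T\to\infty$,
$$\epsilon_T:=\int_W\sup_\eta|r(X_T,\eta)-\rho|\,Q(dX)\to0.$$
Replacing $r$ by $\rho$ changes the displayed measure by at most $\epsilon_Te^{\bar rQ(W)}$ in total variation, and its mass is at least $1$. So, uniformly in $\xi$, the conditional law of the traces of $\omega\cap W$ is within $o(1)$ of $P^{\rho Q_{[0,T)}}$ in the frame $(N,T,\xi)$.

**Step 2. The fast case.** We use a disagreement argument in the manner of van den Berg [6]. Take two frames with the same $N$. Let $\omega,\omega'$ be independent Poisson processes of intensity $\rho Q|_W$, each conditioned to be admissible in its own frame.

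The *span* of a trajectory is the smallest closed interval containing its times in $\Lambda$. Let $U$ be the connected component of $0$ in the union of $\{0\}$ and of the spans of $\omega+\omega'$. On the event $\{\sup U<N\}$, exchange between $\omega$ and $\omega'$ the trajectories whose span lies in $U$. These are the only trajectories in $\Lambda$ at times of $U$, and they are outside $\Lambda$ at all other times. The exchange is thus an involution that preserves the joint law and swaps the two values of $f(\eta_0)$.

Hence the two expectations of $f(\eta_0)$ differ by at most the probability that $\sup U\ge N$. By the Harris inequality, this is at most the same probability for a Poisson process of intensity $2\rho Q$. In the fast case, $Q(\text{the span contains }0)<\infty$. By the ergodic theorem, this Poisson process leaves infinitely many positive integers uncovered, so $\sup U<\infty$ almost surely. Letting $N\to\infty$ and using Step 1 proves the convergence.

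**Step 3. The slow case: comparison with a Poisson measure.** Let $R$ be so large that $\Lambda\subset B_R$ and $q(g_\infty+g^*_\infty)\le\frac12$ outside $B_R$. For $x\notin B_R$, define
$$\alpha_s(x)=\rho\,(1-qg_s^*(x))\,(1-qg_\infty(x))\in[\rho/4,\rho].$$
We claim that there is $\epsilon(R)\to0$, independent of $\mu$ and $s$, such that for every finite $V\subset B_R^c$,
$$\limsup_{T\to\infty}\operatorname{Ent}\big(\mathbf P_T(\eta_s|_V\in\cdot)\ \big|\ \operatorname{Poisson}(\alpha_s|_V)\big)\le\epsilon(R).\tag{5.3}$$

By Step 1 and Proposition 5.2, every bounded interval $I$ satisfies, under $\mathbf P_T$,
$$\limsup_{T\to\infty}\|\mathcal C(I)-q|I|\|_2\lesssim(1+|I|)^{5/8}.$$
Fix $J=[s,s+t)$. Lemma 3.2 involves only finitely many intervals, so for $T$ large,
$$\|\hat w_J(k)-q\hat g_t(k)\|_2\lesssim|k|^{-5/4}\quad\text{for all }k.$$
For $v\ge1$, split $J$ at time $s+v$:
$$w_J-qg_t=P_v\big(w_{[s+v,s+t)}-qg_{t-v}\big)+\text{remainder}.$$
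The first term is absent if $t\le v$, and the remainder is at most $(1+qv)h_v$ in absolute value. Parseval's identity, with the preceding bound for $[s+v,s+t)$, gives
$$\limsup_{T\to\infty}\mathbf E_T\sum_{x\notin B_R}(w_J-qg_t)^2(x)\lesssim\int e^{-cv|k|^2}|k|^{-5/2}\,dk+v^2\sum_{x\notin B_R}h_v(x)^2.\tag{5.4}$$
The integral is finite since $d\ge3$, and it tends to $0$ as $v\to\infty$. The infimum over $v$ of the right side thus tends to $0$ as $R\to\infty$, and it does not depend on $s$ or $t$. The same argument applies to $w^*_{[0,s)}-qg^*_s$.

By (5.2), the Papangelou intensity of $\eta_s|_V$ at $x$ is the conditional expectation, given $\eta_s|_V$, of
$$
\begin{aligned}
\rho_x&=\int r(X_T,\eta_T)(1-c_\omega(X))\,Q(dX\mid X_s=x)\\
&=\rho\,(1-w^*_{[0,s)}(x))(1-w_{[s,T)}(x))+o(1).
\end{aligned}
$$
For fixed $x$, the error is uniform in $\omega$ as $T\to\infty$. By (2.4) and Jensen's inequality, the entropy in (5.3) is at most
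$$\frac4\rho\sum_{x\in V}\mathbf E_T(\rho_x-\alpha_s(x))^2.$$
Replacing $w_{[s,T)}$ and $g_\infty$ by $w_{[s,s+t)}$ and $g_t$ makes an error $O(t^{-1/2})$ at each site. We apply (5.4), and then let $t\to\infty$ with $V$ fixed. This proves (5.3).

**Step 4. The slow case: convergence.** For the system run in the original direction of time, let $u_s(\eta)=\mathbb E_\eta[f(\eta_s)\mid\tau>s]$. Let $H_s(x)$ be the probability that the original walk from $x$ visits $\Lambda$ before time $s$. Then $\sum_xH_s(x)<\infty$ for finite $s$, and $H_\infty(x)\to0$ as $|x|\to\infty$.

Whenever both terms are defined,
$$|u_s(\eta+\zeta)-u_s(\eta)|\le\sum_x\zeta(x)H_s(x).\tag{5.5}$$
Indeed, let $\pi$ be the probability that some particle of $\zeta$ visits $\Lambda$ before time $s$. Since survival is decreasing, this event still has probability at most $\pi$ given survival. On its complement, $f(\eta_s)$ has conditional mean $u_s(\eta)$.

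Under $\mathbf P_T$, the process $M_s=u_s(\eta_s)$, $s\le T$, is a reverse martingale with values in $[0,1]$ and mean $\mathbf E_Tf(\eta_0)$. Let $\omega^R$ be obtained from $\omega$ by deleting the trajectories that are in $B_R$ at time $s$. By iterating (5.2), the law of $\omega^R$ is at most $e^{\bar r|B_R|}\mathbf P_T$. By (5.5) and (5.2),
$$\mathbf E_T|M_{s+v}(\omega)-M_{s+v}(\omega^R)|\le\theta(R,v):=\bar r\sum_{x\in B_R}P_vH_\infty(x),$$
and $\theta(R,v)\to0$ as $v\to\infty$. Consequently
$$|\mathbf E_Tf(\eta_0)-\mathbf E_TM_s(\omega^R)|\le\theta(R,v)+e^{\bar r|B_R|}\,\mathbf E_T|M_s-M_{s+v}|.\tag{5.6}$$

Now $M_s(\omega^R)=u_s(\eta_s\mathbf 1_{B_R^c})$. Let $a_{s,R}$ be the integral of $u_s$ with respect to the Poisson measure of intensity $\alpha_s\mathbf 1_{B_R^c}$. This number does not depend on $\mu$ or $T$. Using (5.5) to restrict to a finite set $V$, and then (5.3) and Pinsker's inequality, we get
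$$\limsup_{T\to\infty}|\mathbf E_TM_s(\omega^R)-a_{s,R}|\le\sqrt{\epsilon(R)}.\tag{5.7}$$

Let $L$ and $L'$ be two limit points of $\mathbf E_Tf(\eta_0)$. They may be obtained along different sequences of times, and from different laws in $\mathcal P_\rho$, both with intensity bounded by $\bar r$. For each of the two,
$$\sum_{i<n}\mathbf E_T(M_{iv}-M_{(i+1)v})^2\le1.$$
After passing to subsequences, there is a common $s=iv$ for which $\mathbf E_T|M_s-M_{s+v}|\le\sqrt{2/n}$ along both sequences. By (5.6) and (5.7),
$$|L-L'|\le2\sqrt{\epsilon(R)}+2\theta(R,v)+2e^{\bar r|B_R|}\sqrt{2/n}.$$
Letting $n$, then $v$, then $R$ tend to infinity gives $L=L'$.

**Step 5. Properties of the limit.** By (5.2), the conditional laws have mean density at most $\bar r$, so they are tight. They therefore converge to a law $\mu_\rho$ that does not depend on $\mu\in\mathcal P_\rho$.

Take $\mu=\nu_\rho$, and call $\mu_T$ the conditional law at time $T$. By (5.2), its Papangelou intensity at $x$ lies between $\rho(1-h_\infty(x))$ and $\rho$. Tested against local functions, these bounds pass to the limit, because $\mu_T$ is dominated by $\nu_\rho$. Thus $\mu_\rho\in\mathcal P_\rho$.

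We return to the original direction of time. Let $\psi(\eta)=\mathbb E_\eta[f(\eta_t);\tau>t]$. Deleting the particles outside $B_n$ changes $\psi$ by at most $\sum_{|x|>n}\eta(x)H_t(x)$. Hence $\mu_T(\psi)\to\mu_\rho(\psi)$. On the other hand,
$$\mu_T(\psi)=\frac{Z_{T+t}}{Z_T}\,\mu_{T+t}(f).$$
For $f=1$, this shows that $Z_{T+t}/Z_T$ converges, and the limit must be $e^{-\lambda(\rho)t}$. Therefore $\mu_\rho(\psi)=e^{-\lambda(\rho)t}\mu_\rho(f)$, so $\mu_\rho$ is a QSD with the stated rate. It is unique in $\mathcal P_\rho$, since it attracts every element of this set.

In the slow case, the entropy statement follows from (5.3) with $s=0$ and lower semicontinuity. Note that $g_\infty$ for the reversed walk is $g_\infty^*$ for the original one. Finally, $q>0$, and $g^*_\infty\notin\ell^2$ because $1/\varphi\notin L^2$ for $d\le4$. By Kakutani's theorem, the comparison Poisson measure is singular with respect to $\nu_\rho$ on $B_R^c$, and hence so is $\mu_\rho$. $\square$

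## 6. Overflow patterns

We now consider a system killed as soon as one site exceeds its capacity:
$$\mathcal A=\{\eta:\ \eta(x)>L_x\text{ for some }x\in\Lambda\},\qquad L_x\in\{0,1,2,\dots\}.$$
This includes the patterns $\{\eta(0)>L\}$ for which [5] is written.

**Theorem 6.1.** *For an overflow pattern, $\lambda$ is convex and every $\rho>0$ is regular. In particular, (1.2) holds in the slow case, and Theorem 5.1 holds in all cases, at every density.*

*Proof.* We use the following facts on Lorentzian polynomials, due to Brändén and Huh [7, Sections 2 and 3.1].

- Linear forms with nonnegative coefficients are Lorentzian. The class is stable under products and under linear substitutions with nonnegative coefficients.
- A nonzero Lorentzian polynomial is log-concave on the positive orthant.
- A bivariate form with nonnegative coefficients is Lorentzian if these form an ultra log-concave sequence without internal zeros.
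- Let $\mathsf T$ be a homogeneous linear operator on polynomials of degree at most $M$ in each variable. It preserves the class if its symbol $\mathsf T[\prod_x(z_x+u_x)^M]$ is Lorentzian.

The operator that deletes all monomials of degree larger than $L$ in one variable $z_x$ has symbol
$$\sum_{i\le L}\binom Mi z_x^iu_x^{M-i}\ \prod_{y\ne x}(z_y+u_y)^M.$$
It therefore preserves Lorentzian polynomials.

We approximate $Z_t(\rho)$ in three ways. We keep only the particles starting in a large box $V$, and stop them when they leave it. We check the constraint at finitely many times. We replace the Poisson initial law by $M$ independent particles, each placed at any given site of $V$ with probability $\rho/M$ and otherwise absent.

Start from $(y+\sum_{x\in V}z_x)^M$. Apply alternately the deletions corresponding to $\mathcal A$ and the substitutions $z_x\mapsto\sum_{x'}P(x,x')z_{x'}$, where $P$ is the transition matrix between two checks. Finally set all the $z_x$ equal to $z$. The resulting polynomial $F(y,z)$ is Lorentzian, and the approximate survival probability is
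$$F(1-\rho|V|/M,\ \rho/M).$$
It is thus log-concave in $\rho$. Passing to the limit, $\log Z_t(\rho)$ is concave, and so $\lambda$ is convex.

Combined with the concavity in Proposition 2.2(ii), this forces the two one-sided derivatives of $\lambda$ to agree. It also gives $0\le\lambda(\rho+u)-\lambda(\rho)-\lambda'(\rho)u\lesssim u^2$ for small $u$. $\square$
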